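\documentclass{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\setp}{\mathfrak{P}}
\newcommand{\cyc}{\mathfrak{z}}
\newcommand{\chn}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Positive normalized bound states for the nonlinear Schr\"odinger equation and the topology of the domain}
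\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\rho>0$ and a smooth bounded domain $\Omega\subset\R^N$, we look for pairs $(U,\lambda)\in H^1_0(\Omega)\times\R$ with
\[
-\Delta U+\lambda U=U^p,\qquad U>0,\qquad \int_\Omega U^2\,dx=\rho,
\]
where $1+4/N\le p<2^*-1$. In a ball they exist only for bounded $\rho$. We show that this restriction disappears when $H_d(\Omega;\Z_2)\ne0$ for some $d\ge1$. If $p=1+4/N$ there is a solution for every $\rho>0$, including the multiples of the soliton mass, at which compactness fails. If $1+4/N<p<1+4/(N-d)$ there are infinitely many for every $\rho>0$; when $d\ge2$ this is the whole $L^2$-supercritical range. Conversely, in star-shaped domains and in simply connected planar domains the masses of all positive solutions are bounded, with no assumption on their Morse index. In particular, the planar cubic equation has positive solutions of every mass if and only if $\Omega$ is not simply connected.
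\end{abstract}

\noindent{\footnotesize \textbf{AMS-Subject Classification}. 35Q55, 35J20, 35B45, 58E05}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain, and let $1<p<2^*-1$. We ask for which $\rho>0$ the problem
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta U+\lambda U=U^p,\quad U>0 & \text{in }\Omega,\\
\int_\Omega U^2\,dx=\rho,\quad U=0 & \text{on }\partial\Omega
\end{cases}
\end{equation}
has a solution $(U,\lambda)\in H^1_0(\Omega)\times\R$. Such a pair gives a standing wave $e^{i\lambda t}U(x)$, of mass $\rho$, of the focusing nonlinear Schr\"odinger equation. For $N=2$ and $p=3$ it describes a beam of power $\rho$ in a waveguide with cross section $\Omega$, see \cite{FM}.

The solutions are the positive critical points of
\[
\Ecal(U)=\frac12\int_\Omega|\nabla U|^2\,dx-\frac1{p+1}\int_\Omega|U|^{p+1}\,dx
\]
under the mass constraint. Let $Z$ be the positive radial solution of $-\Delta Z+Z=Z^p$ in $H^1(\R^N)$, which is unique \cite{Kw}, and let $\rho^*=\|Z\|_{L^2}^2$. Minimization solves \eqref{eq:main} when $p<1+4/N$, and also when $p=1+4/N$ and $\rho<\rho^*$. For $p\ge1+4/N$ the following is known about the set
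\[
\setp(p,\Omega):=\{\rho>0:\ \eqref{eq:main}\text{ has a solution}\}.
\]
\begin{itemize}
\item If $\Omega$ is a ball, then $\setp$ is a bounded interval, equal to $(0,\rho^*)$ for $p=1+4/N$ (Noris, Tavares and Verzini \cite{NTV}).
\item In any domain $\setp$ contains the small masses, and solutions of bounded Morse index have bounded mass (Pierotti and Verzini \cite{PV}; see also \cite{PPVV,SZ}). Positive solutions of large mass appear in \cite[Remark 1.1]{PV}, on dumbbell domains which change with the mass.
\item In a round annulus, radial solutions attain every mass if $N\ge3$, or if $N=2$ and $p<5$ (Liang and Song \cite{LS}).
\end{itemize}
If changes of sign are allowed, every mass is also attained in rectangles \cite{PV} and in balls (Soave \cite{So}, who poses the question for general domains). All these results for arbitrary mass use the symmetry of the domain. We show that topology alone is enough, and that it gives positive solutions.

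\begin{theorem}\label{thm:crit}
Let $H_d(\Omega;\Z_2)\neq0$ for some $d\ge1$, and let $p=1+4/N$. Then \eqref{eq:main} has a solution for every $\rho>0$.
\end{theorem}

To state the supercritical result we set
\[
q=\frac{p+1}{p-1},\qquad \theta=q-\frac N2>0,\qquad A=\int_{\R^N}Z^{p+1},\qquad S=\frac{A}{2q}.
\]
Thus $S\lambda^\theta$ is the action of the soliton of frequency $\lambda$, and $\theta<1$ exactly when $p>1+4/N$. In that case
\[
E_\rho(t):=\max_{\lambda>0}\Big(tS\lambda^\theta-\frac{\lambda\rho}2\Big)=E_\rho(1)\,t^{1/(1-\theta)}
\]
is the total energy of $t$ solitons of mass $\rho/t$ each.

\begin{theorem}\label{thm:super}
Let $H_d(\Omega;\Z_2)\neq0$ for some $d\ge1$, and let
\[
1+\frac4N<p<\min\Big\{1+\frac4{N-d},\,2^*-1\Big\}.
\]
Then \eqref{eq:main} has infinitely many solutions for every $\rho>0$. More precisely, for every sufficiently large integer $j$ there is a solution with $E_\rho(j-\frac12)\le\Ecal(U)<E_\rho(j+\frac12)$.
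\end{theorem}

Both proofs use the spaces of formal barycenters of Bahri and Coron \cite{BC}. For $p=1+4/N$ and $\rho/\rho^*$ not an integer, the scheme is that of Djadli and Malchiodi \cite{DM}. We combine the monotonicity trick \cite{St,Je} with Morse index bounds \cite{BCJS} and blow-up analysis, as was done on graphs in \cite{CJS}. At large fixed frequency, the effect of topology on solutions with a fixed number of peaks is classical \cite{BeCe2,DY,DHP}.

Two further difficulties arise here. In the supercritical case a single peak has vanishing mass as $\lambda\to+\infty$, so the number of peaks must grow like a power of $\lambda$. We handle this with a concentration lemma whose error is exponentially small. In the critical case compactness fails when $\rho/\rho^*$ is an integer. We show that it fails only at the level zero, and we then compare two consecutive min-max classes, adapting the inductive step of \cite{BC}.

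It is natural to ask what happens without the topological assumption. The bound of \cite{PV} does not decide this, because positivity alone does not bound the Morse index.

\begin{theorem}\label{thm:bound}
Let $\Omega$ be star-shaped, or let $N=2$ and $\Omega$ be simply connected. For every $1<p<2^*-1$ there is $C>0$ such that all solutions of \eqref{eq:main} satisfy
\[
\rho\le C(1+\lambda^+)^{\frac2{p-1}-\frac N2}.
\]
In particular, $\setp(p,\Omega)$ is bounded when $p\ge1+4/N$.
\end{theorem}

The proof bounds the number of peaks of an arbitrary positive solution. It uses a local form of the moving plane method \cite{GNN} which tolerates exponentially small errors. Together, the three theorems give the following.

\begin{corollary}
\begin{enumerate}
\item Let $N=2$ and $3\le p<5$. If $\Omega$ is simply connected, then $\setp(p,\Omega)$ is bounded. Otherwise $\setp(p,\Omega)=(0,+\infty)$.
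\item If $H_d(\Omega;\Z_2)\ne0$ for some $d\ge2$, then $\setp(p,\Omega)=(0,+\infty)$ for all $1<p<2^*-1$. This covers the cubic equation in every $\Omega\subset\R^3$ with disconnected complement.
\end{enumerate}
\end{corollary}

\begin{remark}
The number $1+4/(N-d)$ is the $L^2$-critical exponent in the directions normal to a $d$-cycle. For annuli we recover the whole range found in \cite{LS}. We do not prove that the bound $p<1+4/(N-1)$ is optimal when only $H_1$ is nontrivial, and we make no claim about stability.
\end{remark}

Section \ref{sec:blow} contains the compactness result we need and the proof of Theorem \ref{thm:bound}. In Section \ref{sec:bary} we construct nontrivial cycles in the sublevels of the action. Theorem \ref{thm:super} is proved in Section \ref{sec:minmax}, and Theorem \ref{thm:crit} in Section \ref{sec:crit}.

\medskip
\textbf{Notation.} Functions in $H^1_0$ are extended by zero, and $\nu$ is the outer normal. The Morse index $m(U)$ is the number of negative Dirichlet eigenvalues of $-\Delta+\lambda-pU^{p-1}$. We write $\Mcal=\{u\in H^1_0(\Omega):\|u\|_{L^2}=1\}$ and $\Mcal^+=\{u\in\Mcal:u\ge0\}$. Homology and degrees are taken modulo $2$ unless otherwise stated. The function $Z$ is extremal for
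\begin{equation}\label{eq:sob}
A^{1/q}\|w\|_{L^{p+1}}^2\le\|w\|_{H^1}^2,\qquad w\in H^1(\R^N).
\end{equation}
The positive constants $C$, $c$ may change from line to line.

\section{Blow-up analysis of positive solutions}\label{sec:blow}

In this section $(U_n,\lambda_n)$ solves \eqref{eq:main} with $\rho=\rho_n$. Testing with the first eigenfunction shows that $\lambda_n$ is bounded below. The rescaling argument of Gidas and Spruck \cite{GS} gives
\begin{equation}\label{eq:GS}
\|U_n\|_{L^\infty}^{p-1}\le C(1+|\lambda_n|).
\end{equation}
Hence the sequence is compact if $\lambda_n$ is bounded.

\begin{proposition}\label{pro:comp}
Let $p\ge1+4/N$, $\rho_n\to\rho>0$ and $\sup_n m(U_n)<+\infty$. Along a subsequence, either $(U_n,\lambda_n)$ converges in $H^1_0(\Omega)\times\R$ to a solution of \eqref{eq:main}, or else $p=1+4/N$, $\rho/\rho^*$ is an integer and $\Ecal(U_n)\to0$.
\end{proposition}

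\begin{proof}
We may assume that $\lambda_n\to+\infty$. The blow-up analysis at bounded Morse index (\cite{EP} and \cite[Section 2]{PV}) gives, along a subsequence, an integer $k\ge1$ and points $P^i_n\to P^i\in\overline\Omega$ such that
\[
U_n(x)\le C\lambda_n^{\frac1{p-1}}\sum_{i=1}^ke^{-c\sqrt{\lambda_n}|x-P^i_n|},\qquad \lambda_n^{1-\theta}\rho_n\to k\rho^*.
\]
Here we used that the limit profiles are positive, hence equal to $Z$. It follows that $\theta=1$ and $\rho=k\rho^*$.

For a smooth vector field $X$ we have the Pohozaev identity
\[
\frac12\int_{\partial\Omega}|\nabla U_n|^2X\cdot\nu=\int_\Omega DX[\nabla U_n,\nabla U_n]-\Big(\frac{|\nabla U_n|^2+\lambda_nU_n^2}2-\frac{U_n^{p+1}}{p+1}\Big)\operatorname{div}X.
\]
Choose $X$ constant near each $P^i$, with $X\cdot\nu\ge1/2$ on $\partial\Omega$. By the pointwise bound and Caccioppoli's inequality the right hand side tends to $0$. Hence $\int_{\partial\Omega}|\nabla U_n|^2\to0$. For $X(x)=x$ the right hand side equals $2\Ecal(U_n)$, since $p=1+4/N$. Thus $\Ecal(U_n)\to0$.
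\end{proof}

We now drop the bound on the Morse index, and assume that $\Omega$ is as in Theorem \ref{thm:bound}. Fix $b\in C^\infty(\R^N)$, equal to the signed distance near $\partial\Omega$ and constant outside a ball, with $b<0$ in $\Omega$ and $b>0$ outside $\overline\Omega$. The assumption on $\Omega$ is used only through the next lemma.

\begin{lemma}\label{lem:psi}
There is a function $\psi$, smooth near $\overline\Omega$, with $D^2\psi>0$ in $\overline\Omega$ and $\partial_\nu\psi>0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$ with $\kappa|D^2b|\le1$. It suffices to find $\psi_0$ with $D^2\psi_0\ge2I$ and $\partial_\nu\psi_0>-\kappa$, and to set $\psi=\psi_0+\kappa b$. If $\Omega$ is star-shaped about $0$, take $\psi_0=|x|^2$.

In the planar case, for small $s>0$ the set $\{b\le s\}$ is a closed Jordan domain, so its intrinsic metric is CAT(0) \cite{Bi}. Let $f$ be the intrinsic distance from a fixed point of $\Omega$; it is bounded uniformly in $s$. The CAT(0) inequality along segments says that $f^2-|x|^2$ is locally convex in $\{b<s\}$. Shortest paths are $C^{1,1}$, with curvature bounded by that of the boundary \cite{ABB}. For a.e.\ $x$, the vector $\nabla f(x)$ is the final unit tangent of the shortest path to $x$. If $|b(x)|<s$, going back along this path by a length $\sqrt s$ gives
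\[
s\ge b(x)-\sqrt s\,\nabla f(x)\cdot\nabla b(x)-Cs.
\]
So $\nabla f\cdot\nabla b\ge-C\sqrt s$ near $\partial\Omega$. For $s$ small, a fine mollification of $f^2$ is the required $\psi_0$.
\end{proof}

We call a unit vector $e$ \emph{admissible} at $x_0\in\overline\Omega$ if either $B_{r_0}(x_0)\subset\Omega$, or $e\cdot\nabla b>c_0$ on $\overline B_{r_0}(x_0)$. In both cases, a point of $\Omega$ which moves in the direction $-e$ inside $B_{r_0}(x_0)$ stays in $\Omega$. The admissible vectors form an open set. After multiplying $\psi$ by a constant, we can fix $r_0,c_0>0$ so small that every $x_0\in\overline\Omega$ has an admissible $e$ with $\nabla\psi(x_0)=|\nabla\psi(x_0)|e$, and
\begin{equation}\label{eq:convex}
\psi(z)\ge\psi(x_0)+\nabla\psi(x_0)\cdot(z-x_0)+|z-x_0|^2\qquad\text{in }B_{r_0}(x_0).
\end{equation}

Let $e$ be admissible at $x_0$, and let $y_0\in\overline\Omega$ satisfy $\ell=|y_0-x_0|\le r_0/4$ and $(y_0-x_0)\cdot e\le0$. On the segment between the two points we have $b(x_0+s(y_0-x_0))\le C\ell^2s(1-s)$. Hence, for a suitable $C'$ and after decreasing $r_0$, the path $\Gamma$ from $y_0$ to $x_0$ made of two segments with vertex $\frac12(x_0+y_0)-C'\ell^2e$ satisfies
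\begin{equation}\label{eq:path}
\Gamma\subset\overline\Omega\cap\{(x-x_0)\cdot e\le0\},\qquad |\Gamma|\le\ell+C_1\ell^3.
\end{equation}
Here $|\Gamma|$ is the length, and $C_1>0$ depends only on $b$ and $c_0$.

We will use two comparison estimates. If $w\ge0$ and $-\Delta w+\gamma^2w\le0$ in $B_R(x)$, comparison with the regular radial solution gives
\begin{equation}\label{eq:upper}
w(x)\le C_{\gamma,\gamma'}\,e^{-\gamma'R}\sup w\qquad\text{for all }0<\gamma'<\gamma.
\end{equation}
If $W\ge0$ and $-\Delta W+W\ge0$ in $B_{2(R+a)}(x)$, and $|x'-x|\le R$, then
\begin{equation}\label{eq:lower}
\inf_{B_a(x')}W\ge c_a(1+R)^{-N}e^{-R}\inf_{B_a(x)}W.
\end{equation}
For this one compares with the fundamental solution of $-\Delta+1$ minus its value at radius $2(R+a)$.

Assume now that $\lambda_n\to+\infty$, and set
\[
L_n=\sqrt{\lambda_n},\qquad \Omega_n=L_n\Omega,\qquad v_n(x)=\lambda_n^{-\frac1{p-1}}U_n(x/L_n).
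\]
Then $-\Delta v_n+v_n=v_n^p$ in $\Omega_n$, and $v_n$ is a weak subsolution in $\R^N$. By \eqref{eq:GS} and elliptic estimates, $v_n+|\nabla v_n|\le C_0$. Let $K_n^\tau=\{v_n\ge\tau\}$ and $K_n=K_n^{1/2}$; the latter is nonempty because $\max v_n\ge1$. By \eqref{eq:upper},
\begin{equation}\label{eq:decay}
v_n(x)\le Ce^{-c\dist(x,K_n)}.
\end{equation}
Along a subsequence, $K_n/L_n$ converges in the Hausdorff distance to a compact set $K\subset\overline\Omega$. By \eqref{eq:decay}, $K^\tau_n/L_n\to K$ for every $\tau\in(0,1/2]$.

\begin{lemma}\label{lem:planes}
Let $x_0\in K$, let $e$ be admissible at $x_0$, and let $0<\varrho\le r_0/4$ be such that
\begin{equation}\label{eq:exposed}
(z-x_0)\cdot e<0\qquad\text{for all }z\in K\cap\overline B_\varrho(x_0),\ z\ne x_0.
\end{equation}
Let $y_n,y_n'\in K_n$ with $y'_n/L_n\to x_0$ and $y_n/L_n\to y_0$, where $\ell=|y_0-x_0|\ge0$ satisfies $\ell+C_1\ell^3<\varrho$. Then $(y_n'-y_n)\cdot e$ is bounded above.
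\end{lemma}

\begin{proof}
Suppose that $(y_n'-y_n)\cdot e\to+\infty$ along a subsequence. Let $\Gamma$ be as in \eqref{eq:path}. Fix $|\Gamma|<\varrho_1<\varrho_2<\varrho$, and then $\tau\le1/4$ so small that $\gamma:=(1-p\tau^{p-1})^{1/2}>\varrho_1/\varrho_2$.

Let $\xi_n$ maximize $x\cdot e$ on $K_n^\tau\cap\overline B_{\varrho L_n}(L_nx_0)$. Given $T>1$, let $\Kcal$ be the part of this set where $(x-\xi_n)\cdot e\ge-T$. By \eqref{eq:exposed}, $\Kcal$ lies within $o(L_n)$ of $L_nx_0$. We use coordinates in which $\xi_n=0$ and $e=e_N$, we take $n$ large, and we write $v=v_n$. For $|t|\le T$ let $x^t$ be the reflection of $x$ in $\{x_N=t\}$, and put
\[
\Sigma_t=B_{\varrho_2L_n}(te)\cap\{x_N<t\},\qquad w_t(x)=v(x)-v(x^t).
\]
If $x\in\Sigma_t$ and $v(x^t)\ge\tau$, then $x^t\in\Kcal$. We call $t$ \emph{good} if $v(\xi^t)\ge v(\xi)$ for all $\xi\in\Kcal$ with $\xi_N>t$. Every $t\ge0$ is good.

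\emph{Step 1: the negative part of $w_t$.} Let $t$ be good. Let $H$ solve $-\Delta H+\gamma^2H=0$ in $\Sigma_t$, with boundary values $2C_0\min\{1,t-x_N\}$, which dominate $|w_t|$. Odd reflection, \eqref{eq:upper} and gradient estimates give
\begin{equation}\label{eq:H}
0\le H(x)\le e^{-\varrho_1L_n}(t-x_N)\qquad\text{for }x\in\Sigma_t,\ |x|=o(L_n).
\end{equation}
At a point of $\Sigma_t$ where $w_t<0$ we have $v(x)<v(x^t)<\tau$, because $t$ is good. Moreover $x^t\in\Omega_n$, and so $x\in\Omega_n$ by admissibility. Hence $-\Delta w_t+\gamma^2w_t\ge0$ at such points, and the maximum principle gives
\[
W:=w_t+H\ge0\qquad\text{in }\Sigma_t.
\]
In $\Sigma_t\cap\Omega_n$ we have, weakly,
\[
-\Delta w_t+w_t\ge v(x)^p-v(x^t)^p\ge-(1-\gamma^2)H.
\]
Thus $-\Delta W+W\ge0$ in $\Sigma_t\cap\Omega_n$.

\emph{Step 2: the contribution of $y_n$.} Let $t$ be good and $a=\tau/(20C_0)$. The ball of radius $20a$ about $y_n$, or about a point of $\Kcal$, lies in $\Omega_n$. So do its translates in the direction $-e$ by at most $\varrho L_n$. Since $(y_n)_N\to-\infty$, we have $y_n\in\Sigma_t$ and $y_n^t\notin\Kcal$. Hence $w_t(y_n)\ge1/4$, and $W\ge1/8$ on $B_a(y_n)$.

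Let $\xi\in\Kcal$, and let $x$ be a point on the line $\xi+\R e$ with $5a\le t-x_N\le T$. For small $\delta>0$, join $y_n$ to $x$ by a path in three pieces. It descends by $\delta L_n$, then follows the dilation by $L_n$ of $\Gamma-\delta e$, up to errors $o(L_n)$ at the ends, and finally ascends to $x$. On the two vertical pieces we apply \eqref{eq:lower} with steps of length at most $a$. The middle piece has distance at least $c(\delta)L_n$ from $\partial(\Sigma_t\cap\Omega_n)$, so there a number of steps independent of $n$ suffices. We obtain
\[
\inf_{B_a(x)}W\ge e^{-(|\Gamma|+C_a\delta+o(1))L_n}.
\]
When $t-x_N=5a$, the ball $B_{5a}(x)$ is tangent to the plane, and we apply Hopf's barrier in it. Altogether, on the line $\xi+\R e$,
\[
W(x)\ge e^{-(|\Gamma|+C_a\delta+o(1))L_n}(t-x_N)\qquad\text{for }0\le t-x_N\le T,
\]
uniformly in $\xi$ and in the good $t$. Choose $\delta$ with $|\Gamma|+(C_a+1)\delta<\varrho_1$, and compare with \eqref{eq:H}. For $n$ large and every good $t$ we find
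\begin{equation}\label{eq:strict}
\Theta(\xi,t):=\frac{v(\xi^t)-v(\xi)}{\xi_N-t}>0\qquad\text{for all }\xi\in\Kcal\text{ with }\xi_N\ge t,
\end{equation}
where $\Theta(\xi,\xi_N):=-2\partial_Nv(\xi)$.

\emph{Step 3: moving the plane.} For fixed $n$, the function $\Theta$ is continuous on the compact set $\{(\xi,t):\xi\in\Kcal,\ -T\le t\le\xi_N\}$. Consider the $t\in[-T,0]$ such that all of $[t,T]$ is good. They form a closed set containing $0$, which is relatively open by \eqref{eq:strict}. So every $t\in[-T,T]$ is good, and $w_t\ge-H$ for all of them.

\emph{Step 4: the limit.} Along a subsequence, $v_n\to V$ locally uniformly. The function $V$ is Lipschitz. It solves $-\Delta V+V=V^p$ in a set $\Pi$ and vanishes outside it, where $\Pi$ is $\R^N$ or a half-space whose outer normal has a positive $e$-component. We have $V(0)\ge\tau$, and $V\le\tau$ for $x_N>0$. So $V(se)\to0$ as $s\to+\infty$, by \eqref{eq:upper}. Since $T$ was arbitrary, Step 3 gives $\partial_NV\le0$.

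Hence $-\partial_NV$ is a positive solution of the linearized equation in $\Pi$, and the linearized quadratic form is nonnegative there. Testing it with $V\chi^q$, where $\chi$ is a cut-off function, gives
\[
(p-1)\int V^{p+1}\chi^{2q}\le\int V^2|\nabla\chi^q|^2.
\]
By H\"older's inequality, $\int_{B_R(x)}V^{p+1}\le CR^{N-2q}=CR^{-2\theta}$ whenever $B_{2R}(x)\subset\Pi$. For $x=-se$ and $s\to+\infty$ we may let $R\to+\infty$. This contradicts $V(-se)\ge\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
If the theorem fails, by \eqref{eq:GS} there is a sequence as above with $\int v_n^2=\lambda_n^{1-\theta}\rho_n\to+\infty$.

We first claim that $K$ is finite. Otherwise the function $\ell(x)=\dist(x,K\setminus\{x\})$, which is $1$-Lipschitz on $K$, vanishes somewhere. For small $s>0$, let $x_0$ maximize on $K$ the function
\[
\psi(x)-\frac1{2C_1}\log\max\{\ell(x),s\}.
\]
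Put $\bar\ell=\max\{\ell(x_0),s\}$. Comparison with a zero of $\ell$ gives $\bar\ell\le Cs$. So $\varrho:=\bar\ell+2C_1\bar\ell^3\le r_0/4$ when $s$ is small. Let $e$ be admissible at $x_0$, with $\nabla\psi(x_0)=|\nabla\psi(x_0)|e$.

Suppose that $z\in K\cap B_{r_0}(x_0)$, $z\ne x_0$, and $(z-x_0)\cdot e\ge0$. By \eqref{eq:convex}, the maximality of $x_0$ and the inequality $\ell(z)\le|z-x_0|$,
\[
0<2C_1|z-x_0|^2\le\log\frac{\max\{|z-x_0|,s\}}{\bar\ell}.
\]
This gives first $|z-x_0|>\bar\ell$, and then $|z-x_0|>\bar\ell e^{2C_1\bar\ell^2}>\varrho$. Thus \eqref{eq:exposed} holds. There is $y_0\in K\setminus\{x_0\}$ with $|y_0-x_0|\le\bar\ell$, and $(x_0-y_0)\cdot e>0$ by \eqref{eq:exposed}. Approximating $x_0$ and $y_0$ by points of $K_n/L_n$, we contradict Lemma \ref{lem:planes}. The claim is proved.

Now \eqref{eq:exposed} holds trivially at each $x_0\in K$, for small $\varrho$ and every admissible $e$. Lemma \ref{lem:planes}, with $y_0=x_0$, shows that $K_n\cap\overline B_{\varrho L_n}(L_nx_0)$ has bounded width in $N$ independent directions. So $K_n$ is covered by a bounded number of balls of bounded radius. By \eqref{eq:decay}, $\int v_n^2$ is bounded, a contradiction.
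\end{proof}

\section{Barycenters and sublevels of the action}\label{sec:bary}

From now on $\Omega$ has nontrivial homology, and $d\ge1$ is the \emph{largest} integer with $H_d(\Omega;\Z_2)\neq0$. This choice only enlarges the range of $p$ in Theorem \ref{thm:super}. Let $\Omega'\supset\overline\Omega$ be obtained by adding a thin open collar to $\Omega$.

\begin{lemma}\label{lem:top}
There are a closed smooth $d$-manifold $M$ and smooth maps $\iota\colon M\to\Omega$ and $\phi\colon\Omega'\to\sphere^d$ such that $h=\phi\circ\iota$ has degree $1$ modulo $2$.
\end{lemma}

\begin{proof}
The set $\Omega'$ is homotopy equivalent to $\Omega$ and to a finite complex. By the choice of $d$, the groups $H^j(\Omega';\Z)$ are finite of odd order for $j>d$. So a nonzero class of $H^d(\Omega';\Z_2)$ lifts to an integral class $\alpha$.

If $d=1$, then $\alpha$ is induced by a map into $\sphere^1$. If $d\ge2$, the obstructions to inducing $\alpha$ by a map into the $2$-local sphere \cite{Su} lie in $H^{j+1}(\Omega';\pi_j(\sphere^d)\otimes\Z_{(2)})$, $j>d$, and these groups vanish. The $2$-local sphere is a mapping telescope of self-maps of $\sphere^d$ of odd degree. By compactness the map factors, up to homotopy, through a finite stage.

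In both cases we get $\phi\colon\Omega'\to\sphere^d$ which is nonzero on $H_d(\Omega;\Z_2)$. By Thom's theorem \cite{Th}, every homology class modulo $2$ is represented by a closed smooth manifold.
\end{proof}

Let $M_j$ be the space of probability measures on $M$ supported in at most $j$ points, with the weak topology. It is a compact polyhedron of dimension
\[
n_j=j(d+1)-1.
\]
(If $M$ is realized as a simplicial complex, the moments of order at most $2j$ embed $M_j$ as a semialgebraic set.) It is a manifold outside $M_{j-1}$, which has codimension $d+1\ge2$. Hence the sum of its top simplices is a fundamental cycle $[M_j]$; see \cite{BC,KK}.

For $0\le u\in H^1(\R^N)\setminus\{0\}$ and $\lambda>0$, let $v_{u,\lambda}$ be the positive multiple $v$ of $u(\cdot/\sqrt\lambda)$ such that $\|v\|_{H^1}^2=\int v^{p+1}$. We define
\[
\Ncal(u,\lambda):=\frac1A\int v_{u,\lambda}^{p+1}=\frac1{A\lambda^\theta}\bigg(\frac{\|\nabla u\|_{L^2}^2+\lambda\|u\|_{L^2}^2}{\|u\|_{L^{p+1}}^2}\bigg)^q.
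\]
This is the action on the Nehari manifold, measured in solitons. By \eqref{eq:sob}, $\Ncal\ge1$. The next lemma localizes this inequality.

\begin{lemma}\label{lem:conc}
There are $c_1,R_1>0$, depending only on $N$ and $p$, with the following property. If $v\in H^1(\R^N)\setminus\{0\}$, $\|v\|_{H^1}^2=\int|v|^{p+1}$ and $R\ge R_1$, then
\[
\sup_{x}\int_{B_R(x)}|v|^{p+1}>A(1-e^{-c_1R}).
\]
\end{lemma}

\begin{proof}
The form $\varphi\mapsto\int|v|^{p-1}\varphi^2$ is weakly continuous on $H^1(\R^N)$. Maximizing it on the unit sphere gives $\varphi\ne0$ with $-\Delta\varphi+\varphi=\kappa|v|^{p-1}\varphi$, where $0<\kappa\le1$. Test this equation with $\chi^2\varphi$, for $\chi$ Lipschitz with compact support. H\"older's inequality and \eqref{eq:sob} yield
\begin{equation}\label{eq:IMS}
\bigg[1-\Big(\frac1A\int_{\{\chi\ne0\}}|v|^{p+1}\Big)^{1/q}\bigg]\|\chi\varphi\|_{H^1}^2\le\int|\nabla\chi|^2\varphi^2.
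\end{equation}
Translate and normalize so that $\int_{B_1}\varphi^2=\max_x\int_{B_1(x)}\varphi^2=1$. Then $\int_{B_R}\varphi^2\le CR^N$. We may assume that $\int_{B_R}|v|^{p+1}<A$.

Fix an integer $J\ge2^q$ and put $l=R/(4J)$. Among the $J$ shells of width $2l$ which make up $B_R\setminus B_{R/2}$ there is one, say $\{||x|-s|<l\}$, on which $\int|v|^{p+1}\le A/J$. Take the Agmon weight $\chi=\exp\big((l-||x|-s|)^+/4\big)-1$. The bracket in \eqref{eq:IMS} is at least $1/2$, and $|\nabla\chi|^2\le(\chi^2+1)/8$ on the shell. Hence $\int\chi^2\varphi^2\le CR^N$, and for $R$ large
\[
\int_{B_{s+1}\setminus B_s}\varphi^2\le CR^Ne^{-l/2}.
\]
Now use \eqref{eq:IMS} with $\chi=\min\{1,(s+1-|x|)^+\}$. Since $\|\chi\varphi\|_{H^1}\ge1$, we get
\[
\Big(\frac1A\int_{B_R}|v|^{p+1}\Big)^{1/q}\ge1-CR^Ne^{-R/(8J)}.\qedhere
\]
\end{proof}

As $Z$ decays exponentially, we may assume that also $\Ncal((Z-Z(R))^+,1)\le1+e^{-c_1R}$ for $R\ge R_1$.

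Let $L$ be a Lipschitz constant of $\phi$ on a compact neighborhood of $\overline\Omega$. Given $k\ge1$, we set
\[
\delta=c_2k^{-1/d},\qquad r=\frac\delta{4L},\qquad \eta(\lambda)=e^{-c_1r\sqrt\lambda}.
\]
We fix $c_2\in(0,1/10)$, independent of $k$, so small that three conditions hold: the above neighborhood contains all points within $r$ of $\Omega$; $\dist(\iota(M),\partial\Omega)>r$; and $h$ has regular values $z_1,\dots,z_k\in\sphere^d$ at mutual distances at least $10\delta$. There is $C$, independent of $k$, such that
\begin{equation}\label{eq:Lambda}
\lambda\ge\Lambda_k:=Ck^{2/d}\log^2(k+1)\quad\implies\quad r\sqrt\lambda\ge R_1,\quad \eta(\lambda)\le\frac1{4(k+1)}.
\end{equation}
For $1\le j\le k$ we define
\[
X_j=\big\{(u,\lambda)\in\Mcal^+\times[\Lambda_k,+\infty):\ \Ncal(u,\lambda)\le(j+1)(1-\eta(\lambda))\big\}.
\]
Note that $X_j$ contains all pairs with $\lambda\ge\Lambda_k$ and $\Ncal\le j+3/4$.

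We first construct a cycle in $X_k$. Let $\lambda\ge\Lambda_k$, and let $\zeta_\lambda$ be the positive multiple of $(Z(\sqrt\lambda\,x)-Z(\sqrt\lambda\, r))^+$ with unit $L^2$ norm. For $\sigma\in M_j$, with atoms $a_i$ and weights $t_i$, put
\[
u_{\sigma,\lambda}(x)=\Big(\sum_it_i\,\zeta_\lambda(x-\iota(a_i))^2\Big)^{1/2}\in\Mcal^+.
\]
This is continuous in $(\sigma,\lambda)$, because $w\mapsto|w|$ is continuous from $H^1(\Omega;\R^j)$ to $H^1(\Omega)$. By the Cauchy--Schwarz inequality, $\|\nabla u_{\sigma,\lambda}\|_{L^2}\le\|\nabla\zeta_\lambda\|_{L^2}$. Moreover
\[
\int u_{\sigma,\lambda}^{p+1}\ge\sum_it_i^{\frac{p+1}2}\int\zeta_\lambda^{p+1}\ge j^{-\frac{p-1}2}\int\zeta_\lambda^{p+1}.
\]
Therefore, however close the atoms are,
\begin{equation}\label{eq:test}
\Ncal(u_{\sigma,\lambda},\lambda)\le j(1+\eta(\lambda))\le j+\frac14\qquad\text{for }\sigma\in M_j,\ j\le k+1.
\end{equation}
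Let $\cyc_\lambda$ be the image of $[M_k]$ under $\sigma\mapsto(u_{\sigma,\lambda},\lambda)$. It is a cycle in $X_k$. The segments from $\sigma$ to a fixed Dirac mass lie in $M_{k+1}$, and they give a cone $\chn_\lambda$ with $\partial\chn_\lambda=\cyc_\lambda$.

Next we construct an invariant which detects $\cyc_\lambda$. For $(u,\lambda)\in\Mcal^+\times[\Lambda_k,+\infty)$ set
\[
g(x)=\Big(\frac1A\int_{B_{r\sqrt\lambda}(\sqrt\lambda\,x)}v_{u,\lambda}^{p+1}-1+\eta(\lambda)\Big)^+,\qquad \omega(u,\lambda)=\phi_\#\Big(\frac{g\,dx}{\int g}\Big).
\]
By Lemma \ref{lem:conc}, $g\not\equiv0$. So $\omega$ is a continuous map into the probability measures on $\sphere^d$. Let $\Pcal_j$ be the set of such measures whose support does not contain $j+1$ points at mutual distances larger than $\delta$. Then
\[
\omega(X_j)\subset\Pcal_j.
\]
Indeed, $j+1$ such points would give $j+1$ disjoint balls $B_r(x)$ with $g(x)>0$, and so $\Ncal>(j+1)(1-\eta)$.

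Take continuous functions $0\le\chi_i\le1$ on $\sphere^d$, equal to $1$ in $B_{2\delta}(z_i)$ and to $0$ outside $B_{3\delta}(z_i)$. Let $\pi_i$ be the orthogonal projection of $\R^{d+1}$ onto $z_i^\perp\cong\R^d$. For a measure $\omega$ on $\sphere^d$ put
\[
w_i=\int\chi_i\,d\omega,\qquad y_i=\int\chi_i\pi_i\,d\omega,\qquad \Psi_j=(w_1-w_j,\dots,w_{j-1}-w_j,y_1,\dots,y_j)\in\R^{n_j}.
\]
If a compact set $T\subset\sphere^d$ has diameter at most $\delta$ and meets $B_{3\delta}(z_i)$, then
\begin{equation}\label{eq:geom}
0\in\operatorname{conv}\pi_i(T)\quad\implies\quad\chi_i=1\text{ on }T.
\end{equation}
Indeed, in that case $|z-z_i|\le\sqrt2|\pi_iz|\le\sqrt2\delta$ on $T$.

Let $\mathcal O_j=\{\omega\in\Pcal_j:w_1,\dots,w_j>0\}$, an open subset of $\Pcal_j$. By the definition of $\Pcal_j$, the support of $\omega\in\mathcal O_j$ is a union of sets $T_1,\dots,T_j$ of diameter at most $\delta$, with $T_i$ meeting $B_{3\delta}(z_i)$. If also $\Psi_j=0$, then \eqref{eq:geom} gives $\sum_{i\le j} w_i=1$. Hence
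\[
\mathcal Z_j:=\mathcal O_j\cap\Psi_j^{-1}(0)=\{\omega\in\Pcal_j:\ w_i=1/j,\ y_i=0\text{ for }i\le j\}
\]
is closed in $\Pcal_j$. By excision we can define $I_j\colon H_{n_j}(X_j)\to\Z_2$ as the composition
\[
H_{n_j}(X_j)\xrightarrow{\omega_*}H_{n_j}(\Pcal_j,\Pcal_j\setminus\mathcal Z_j)\cong H_{n_j}(\mathcal O_j,\mathcal O_j\setminus\mathcal Z_j)\xrightarrow{(\Psi_j)_*}H_{n_j}(\R^{n_j},\R^{n_j}\setminus\{0\}).
\]
On a closed manifold mapped into $X_j$, the number $I_j$ is the degree at $0$ of $\Psi_j$ on the open set where $w_1,\dots,w_j>0$.

\begin{proposition}\label{pro:I}
$I_k(\cyc_\lambda)=1$ for every $\lambda\ge\Lambda_k$.
\end{proposition}

\begin{proof}
For $u=u_{\sigma,\lambda}$, the function $g$ vanishes outside the balls $B_{2r}(\iota(a_i))$. So $\omega(u_{\sigma,\lambda},\lambda)$ is supported within $\delta/2$ of the points $h(a_i)$, and the segment joining it to $h_\#\sigma$ lies in $\Pcal_k$. We may therefore compute with $h_\#\colon M_k\to\Pcal_k$.

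The preimage of $\mathcal Z_k$ consists of the measures with weights $1/k$ and atoms $a_i\in h^{-1}(z_i)$. Their number is $\prod_i\#h^{-1}(z_i)$, which is odd. Near each of them, $\Psi_k\circ h_\#$ has components $t_i-t_k$ and $t_i\pi_ih(a_i)$, so it is a local diffeomorphism.
\end{proof}

\section{Min-max levels and the supercritical case}\label{sec:minmax}

As in \cite{PV} we write $U=\sqrt\rho\,u$ with $u\in\Mcal$, and
\[
\mu=\rho^{\frac{p-1}2},\qquad\Ecal_\mu(u)=\frac12\int_\Omega|\nabla u|^2-\frac\mu{p+1}\int_\Omega|u|^{p+1}=\frac1\rho\,\Ecal(U).
\]
Let $D_0\subset D\subset\R^l$ be compact sets, and let $\gamma_0\colon D\to\Mcal^+$ be continuous. Define
\[
c(\mu)=\inf\Big\{\max_D\Ecal_\mu\circ\gamma:\ \gamma\in C(D;\Mcal),\ \gamma=\gamma_0\text{ on }D_0\Big\}.
\]
Replacing $\gamma$ by $|\gamma|$, we may restrict to maps into $\Mcal^+$. We are interested in the condition
\begin{equation}\label{eq:link}
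c(\mu)>\max_{D_0}\Ecal_\mu\circ\gamma_0.
\end{equation}

We use the following result of Borthwick, Chang, Jeanjean and Soave \cite[Theorem 2.1]{BCJS}. It applies because $\Ecal_\mu'$ and $\Ecal_\mu''$ are H\"older continuous on bounded sets. Assume \eqref{eq:link}. Let $\eps_n\to0^+$, and let $\gamma_n$ be competitors with $\max\Ecal_\mu\circ\gamma_n\le c(\mu)+\eps_n$, such that the sets $\gamma_n(D)\cap\{\Ecal_\mu\ge c(\mu)-\eps_n\}$ are uniformly bounded in $H^1_0$. Then these sets contain a Palais--Smale sequence $(u_n)$ for $\Ecal_\mu|_\Mcal$. Moreover, for some $\eps_n'\to0^+$, every subspace of $T_{u_n}\Mcal$ on which the constrained Hessian is less than $-\eps'_n\|\cdot\|_{H^1_0}^2$ has dimension at most $l$.

\begin{lemma}\label{lem:mono}
If \eqref{eq:link} holds and $c'(\mu)$ exists, then $\Ecal_\mu|_\Mcal$ has a positive critical point $u$ at level $c(\mu)$, with $m(\sqrt\rho\,u)\le l+1$ and $\int u^{p+1}\le2(p+1)(|c'(\mu)|+1)$.
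\end{lemma}

\begin{proof}
Let $\kappa=|c'(\mu)|+1$ and $\eps_n=\kappa/n$. For large $n$ there are nonnegative competitors $\gamma_n$ with $\max\Ecal_{\mu-1/n}\circ\gamma_n\le c(\mu)+\eps_n$. If $u\in\gamma_n(D)$ and $\Ecal_\mu(u)\ge c(\mu)-\eps_n$, then
\[
\frac1{p+1}\int u^{p+1}=n\big(\Ecal_{\mu-1/n}(u)-\Ecal_\mu(u)\big)\le2\kappa.
\]
So these functions are bounded in $H^1_0$, and the quoted theorem applies. The Palais--Smale sequence is bounded and nonnegative, so a subsequence converges strongly. The limit is positive by the maximum principle. Its constrained Morse index is at most $l$, and $\Mcal$ has codimension one.
\end{proof}

\begin{proposition}\label{pro:minmax}
Let $p\ge1+4/N$ and let \eqref{eq:link} hold. Then \eqref{eq:main} has a solution with $\Ecal(U)=\rho\,c(\mu)$, except possibly when $p=1+4/N$, $\rho/\rho^*$ is an integer and $c(\mu)=0$.
\end{proposition}

\begin{proof}
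The function $c$ is nonincreasing and upper semicontinuous, hence left-continuous. So \eqref{eq:link} holds in a left neighborhood of $\mu$. Apply Lemma \ref{lem:mono} at points of differentiability $\mu_n\uparrow\mu$, and then Proposition \ref{pro:comp}.
\end{proof}

To verify \eqref{eq:link} we treat the frequency as an independent variable. On $\Mcal^+\times\R$ let
\[
G_\rho(u,\lambda)=\sup_{s\ge0}\Big[\Ecal(su)+\frac\lambda2(s^2-\rho)\Big],\qquad Y^a_\rho=\{G_\rho<a\}.
\]
The function $G_\rho$ is continuous, and it is convex in $\lambda$. It satisfies $G_\rho\ge-\lambda\rho/2$ everywhere, and
\begin{equation}\label{eq:G}
G_\rho(u,\lambda)=S\lambda^\theta\Ncal(u,\lambda)-\frac{\lambda\rho}2\qquad\text{for }\lambda>0.
\end{equation}
Moreover $G_\rho(u,\lambda)\ge\rho\,\Ecal_\mu(u)$, with equality at $\lambda=\mu\int u^{p+1}-\int|\nabla u|^2$. Thus the projection of $Y^a_\rho$ onto $\{u\in\Mcal^+:\rho\,\Ecal_\mu(u)<a\}$ has convex fibers and a continuous section. It is therefore a homotopy equivalence.

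Let $\cyc=\partial\chn$, where $\chn$ is a singular chain in $\Mcal^+\times\R$. Realize the pair $(\chn,\cyc)$ on a pair of finite polyhedra $(D,D_0)$, and project onto $\Mcal^+$. This gives a map $\gamma_0$ and a function $c(\cdot)$, which do not depend on $\rho$. For every $\rho$ and $a$, the homotopy equivalence shows that
\begin{equation}\label{eq:hom}
\begin{gathered}
\text{if $\cyc$ lies in $Y^a_\rho$ and does not bound there,}\\
\text{then \eqref{eq:link} holds and }\ a\le\rho\,c(\mu)\le\max_\chn G_\rho.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $f_t(\lambda)=tS\lambda^\theta-\lambda\rho/2$. For $k$ large put $a=E_\rho(k+\frac12)$, and let
\[
\lambda_*=\big((2k+1)S\theta/\rho\big)^{1/(1-\theta)}
\]
be the maximum point of $f_{k+1/2}$. The assumption $p<1+4/(N-d)$ is equivalent to $1/(1-\theta)>2/d$. So $\lambda_*/2\ge\Lambda_k$ for $k$ large, by \eqref{eq:Lambda}. For $s=1/2$ and $s=2$,
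\begin{equation}\label{eq:ends}
\frac{f_{k+5/4}(s\lambda_*)}a\to\frac{s^\theta-\theta s}{1-\theta}<1\qquad\text{as }k\to+\infty.
\end{equation}

Let $\chn$ be the chain swept out by $\chn_\lambda$ for $\lambda_*/2\le\lambda\le2\lambda_*$. Its boundary $\cyc$ consists of the cylinder swept out by $\cyc_\lambda$ and of the two cones $\chn_{\lambda_*/2}$ and $\chn_{2\lambda_*}$. By \eqref{eq:test} and \eqref{eq:G}, we have $G_\rho\le E_\rho(k+\frac14)<a$ on the cylinder and $G_\rho\le E_\rho(k+\frac54)$ on $\chn$. By \eqref{eq:ends}, $G_\rho<a$ on the two cones. Thus $\cyc$ lies in $Y^a_\rho$.

At $\lambda=\lambda_*$ the inequality $G_\rho<a$ means $\Ncal<k+1/2$. So there is a small $\eps>0$ such that it implies $\Ncal<k+3/4$ whenever $|\lambda-\lambda_*|<\eps$. The open sets
\[
Y_-=Y^a_\rho\cap\{\lambda<\lambda_*+\eps\},\qquad Y_+=Y^a_\rho\cap\{\lambda>\lambda_*-\eps\}
\]
cover $Y^a_\rho$, and $Y_-\cap Y_+\subset X_k$. The Mayer--Vietoris boundary of the class of $\cyc$ is the class of $\cyc_{\lambda_*}$ in $Y_-\cap Y_+$. This is nonzero by Proposition \ref{pro:I}. Hence $\cyc$ does not bound in $Y^a_\rho$.

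By \eqref{eq:hom} and Proposition \ref{pro:minmax}, there is a solution with energy in $[E_\rho(k+\frac12),E_\rho(k+\frac54)]$. Take $j=k+1$.
\end{proof}

\section{Results in the critical case}\label{sec:crit}

Here $p=1+4/N$, so that $\theta=1$ and, by the Pohozaev identity, $S=\rho^*/2$. We write $\rho=t\rho^*$. Then \eqref{eq:G} reads
\[
G_\rho(u,\lambda)=S\lambda\,(\Ncal(u,\lambda)-t).
\]
Fix $k$, and with it the objects of Section \ref{sec:bary}. Since $G_\rho\ge-\lambda\rho/2$ and $\lambda\eta(\lambda)$ is bounded,
\begin{equation}\label{eq:low}
1\le j\le k,\quad t\le j+1\qquad\implies\qquad Y^a_\rho\subset X_j\ \text{ for some }a<0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crit} when $t$ is not an integer]
For $t<1$ one minimizes the energy \cite{PV}. Let $k<t<k+1$, and take $a$ as in \eqref{eq:low} with $j=k$. By \eqref{eq:test}, $\cyc_\lambda$ lies in $Y^a_\rho$ for large $\lambda$. By Proposition \ref{pro:I} it does not bound there. We conclude by \eqref{eq:hom} and Proposition \ref{pro:minmax}.
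\end{proof}

It remains to treat the mass $\rho_k=k\rho^*$. For $\lambda_0\ge\Lambda_k$ let
\[
\mathcal W=\{(u,\lambda)\in\Mcal^+\times(\lambda_0,+\infty):\ \Ncal(u,\lambda)<k\}\subset X_k\cap Y^0_{\rho_k}.
\]
We distinguish two cases, according to whether $\mathcal W$ contains a cycle with $I_k=1$. For $k=1$ the set $\mathcal W$ is empty, and we take $\lambda_0=\Lambda_1$.

\begin{lemma}\label{lem:cut}
Let $k\ge2$ and let $\lambda_0$ be sufficiently large. If $\mathcal W$ contains a cycle with $I_k=1$, then \eqref{eq:main} has a solution of mass $\rho_k$ and negative energy.
\end{lemma}

\begin{proof}
By \eqref{eq:low} there is $a<0$ with $Y^a_{\rho_k}\subset X_{k-1}$. We shall map a compact manifold $Q$ into $\mathcal W$ in such a way that $\partial Q$ goes into $Y^a_{\rho_k}$ and $I_{k-1}(\partial Q)=1$. Then \eqref{eq:hom} gives \eqref{eq:link} at a negative level, and Proposition \ref{pro:minmax} concludes the proof.

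\emph{Step 1: a deformation of $\mathcal W$.} Let $v=v_{u,\lambda}$, and let $\hat v\in H^1_0(\sqrt\lambda\,\Omega)$ solve $-\Delta\hat v+\hat v=v^p$. Then $\hat v\ge0$, and $\hat v-v$ is orthogonal to $v$ in $H^1$. For $0\le s\le1$ put $v_s=(1-s)v+s\hat v$, and let $\kappa=\|\hat v-v\|_{H^1}^2/\|v\|_{H^1}^2$. We have
\[
\|v_s\|_{H^1}^2=(1+s^2\kappa)\int v^{p+1},\qquad\int v^pv_s=(1+s\kappa)\int v^{p+1}.
\]
Let $u_s\in\Mcal^+$ be the normalization of $v_s(\sqrt\lambda\,\cdot)$. H\"older's inequality gives
\[
\Ncal(u_s,\lambda)\le\frac{\Ncal(u,\lambda)}{1+s\kappa}.
\]
So $(u,\lambda)\mapsto(u_s,\lambda)$ is a continuous deformation of $\mathcal W$ within itself.

Suppose that $\Ncal(u_1,\lambda)>k-2\eps$, with $\eps$ small. Then $\kappa\le2\eps$ and $k-2\eps<\Ncal(u,\lambda)<k$. As $\eps\to0$ and $\lambda\to+\infty$, such functions $v$ form nonnegative Palais--Smale sequences for the action on expanding domains, with $\int v^{p+1}\to kA$. We apply the standard splitting of these sequences (see \cite{BeCe}). There are no profiles in half-spaces \cite{EL}, and in $\R^N$ the only nonnegative profile is $Z$. Hence, if $\eps$ is small and $\lambda_0$ is large, $v$ and $v_{u_1,\lambda}$ are as close as we wish in $H^1$ to a sum of $k$ translates of $Z$, which are as far apart as we wish.

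In this situation the support of
\[
x\mapsto\Big(\int_{B_1(x)}v_{u_1,\lambda}^{p+1}-\frac12\int_{B_1}Z^{p+1}\Big)^+
\]
consists of $k$ distant groups of bounded diameter. Take the center of mass of this function on each group, and divide it by $\sqrt\lambda$. We get an unordered set of $k$ distinct points, the \emph{peaks} of $(u_1,\lambda)$, which depends continuously on $(u_1,\lambda)$. The function $g$ of $(u_1,\lambda)$ vanishes at distance more than $3r/2$ from the peaks. Thus
\begin{equation}\label{eq:peaks}
\supp\omega(u_1,\lambda)\text{ lies within $3\delta/8$ of the images of the peaks under }\phi.
\end{equation}
We fix such $\eps$ and $\lambda_0$, with in addition $S\lambda_0\eps\ge-a$. Then $\mathcal W\cap\{\Ncal<k-\eps\}\subset Y^a_{\rho_k}$.

\emph{Step 2: definition of $Q$.} By \cite{Th}, the given cycle may be taken to be a closed smooth $n_k$-manifold $P$ mapped into $\mathcal W$. We compose this map with the deformation of Step 1, and we regard $\Ncal$, $w_i$, $y_i$ as functions on $P$. Choose a compact $n_k$-dimensional submanifold with boundary $P_0\subset P$, such that $\Ncal>k-2\eps$ on $P_0$ and $\Ncal<k-\eps$ outside its interior. The points outside the interior of $P_0$ are mapped into $Y^a_{\rho_k}\subset X_{k-1}$. Therefore
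\[
O:=\{w_1,\dots,w_k>0\}\subset\operatorname{int}P_0.
\]

Let $\widetilde P\to P_0$ be the $k$-fold covering whose points are the points of $P_0$ with one marked peak. Take a smooth map $\beta\colon\widetilde P\to\sphere^d$ which is within $\delta/8$ of the image under $\phi$ of the marked peak, and such that $z_k$ is a regular value of $\beta$ and of $\beta|_{\partial\widetilde P}$. Then
\[
Q=\beta^{-1}(z_k)
\]
is a compact manifold of dimension $n_k-d=n_{k-1}+1$. It is mapped into $\mathcal W$, and $\partial Q$ is mapped into $Y^a_{\rho_k}$.

\emph{Step 3: $I_{k-1}(\partial Q)=1$.} By \eqref{eq:peaks}, at a point of $O$ exactly one peak is mapped into each ball $B_{4\delta}(z_i)$. Marking the $k$-th one identifies $O$ with an open subset of $\widetilde P$, which contains all points of $Q$ lying over $O$. On this set consider the homotopy
\[
\big(w_1-w_k,\dots,w_{k-1}-w_k,\ y_1,\dots,y_{k-1},\ (1-s)y_k+s\pi_k\beta\big),\qquad0\le s\le1.
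\]
At a zero, we apply \eqref{eq:geom} to $T_1,\dots,T_{k-1}$ and to $T_k\cup\{\beta\}$, which has diameter at most $\delta$ by \eqref{eq:peaks}. This gives $w_i=1/k$ for all $i$. So the zeros stay in a compact subset of $O$, and the degree is constant. At $s=0$ it equals $I_k(P)=1$. At $s=1$ the last component vanishes exactly on $Q\cap O$, and transversally. Hence
\[
F:=(\Psi_{k-1},\,w_k-w_{k-1})
\]
has degree $1$ at $0$ on $Q\cap O$.

Now consider $F$ on $O'=\{w_1,\dots,w_{k-1}>0\}\subset Q$. At these points the marked peak is mapped within $\delta/8$ of $z_k$, and the others are mapped one into each $B_{4\delta}(z_i)$, $i<k$. If also $\Psi_{k-1}=0$, then \eqref{eq:peaks} and \eqref{eq:geom} give $w_1+\dots+w_k=1$. Thus $w_1=\dots=w_{k-1}\ge1/k$ on the set
\[
O'\cap F^{-1}\big(\{0\}\times(-\infty,0]\big),
\]
which is therefore compact. On $\partial Q\cap O'$ we have $w_k=0<w_{k-1}$, because $O\subset\operatorname{int}P_0$.

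After a small generic perturbation of $F$ near this compact set, the set becomes a compact one-dimensional manifold. Its endpoints are the zeros of $F$, which lie in $Q\cap O$, and the zeros of $\Psi_{k-1}$ in $\partial Q\cap O'$. The first are odd in number, hence so are the second. This says that $I_{k-1}(\partial Q)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:crit}]
Fix $\lambda_0$ as above. By Lemma \ref{lem:cut} we may assume that $I_k$ vanishes on all cycles of $\mathcal W$. For $k<t\le k+1/2$ put
\[
a_t=-S(\lambda_0+1)(t-k),\qquad Y(t)=Y^{a_t}_{t\rho^*}.
\]
We claim that if $\lambda>\lambda_0$ and $\cyc_\lambda$ lies in $Y(t)$, then it does not bound there. Let $Y_+$ and $Y_-$ be the open parts of $Y(t)$ where the frequency is larger than $\lambda_0$ and smaller than $\lambda_0+1$, respectively. By the formula for $G_\rho$, we have $Y_+\subset X_k$ and $Y_+\cap Y_-\subset\mathcal W$. If $\cyc_\lambda$ bounded in $Y(t)$, then by the Mayer--Vietoris sequence it would be homologous in $Y_+$ to a cycle of $Y_+\cap Y_-$. That cycle would have $I_k=1$, against our assumption. The claim follows.

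Let $\mu_t=(t\rho^*)^{2/N}$ and $0<\eps<1/4$. By \eqref{eq:test}, and since $\lambda\eta(\lambda)\to0$, we can choose $\lambda>\lambda_0$ so large that
\[
\max_{\sigma\in M_k}\Ecal_{\mu_k}(u_{\sigma,\lambda})<\eps,\qquad\cyc_\lambda\text{ lies in }Y(t)\text{ for all }t\in[k+\eps,k+2\eps].
\]
Let $c(\cdot)$ be the min-max function of the pair $(\chn_\lambda,\cyc_\lambda)$; it depends on $\eps$. If $c(\mu_k)\ge\eps$ for some $\eps$, then \eqref{eq:link} holds at $\mu_k$ with a positive level. Proposition \ref{pro:minmax} then gives a solution of mass $\rho_k$.

Otherwise, for every $\eps$, the claim, \eqref{eq:hom} and the monotonicity of $c$ show that \eqref{eq:link} holds and
\[
-C\eps\le c(\mu)<\eps\qquad\text{for all }\mu\in[\mu_{k+\eps},\mu_{k+2\eps}],
\]
with $C$ independent of $\eps$. This interval has length comparable to $\eps$, so it contains a point where $c'$ exists and $|c'|\le C$. There Lemma \ref{lem:mono} gives a positive critical point $u_\eps$ whose energy and $L^{p+1}$ norm are bounded independently of $\eps$. Hence the functions $u_\eps$ are bounded in $H^1_0(\Omega)$, and their frequencies are bounded. Along a sequence $\eps\to0$ they converge strongly to a positive critical point of $\Ecal_{\mu_k}|_\Mcal$. This gives a solution of \eqref{eq:main} with $\rho=k\rho^*$.
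\end{proof}

\end{document}
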